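\documentclass[11pt,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Apq}{\mathscr A^{\operatorname{loc}}_{p,q}}
\newcommand{\Ap}{\mathscr A^{\operatorname{loc}}_{p}}
\newcommand{\loc}{\operatorname{loc}}

\begin{document}

\title{\bf\Large Sharp Bounds for Local Maximal Operators with Local Matrix
Muckenhoupt Weights in the Full Range of Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p\le q<\infty$, $\frac1p-\frac1q=\frac\alpha n$, and let $W$ be a local
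matrix Muckenhoupt weight at scale $r$. We prove that the matrix-weighted local
fractional maximal operator at the same scale has norm at most a constant times
$[W]_{\Apq(r)}^{\frac{p'}q(1-\frac\alpha n)}$. The exponent is sharp. Hyt\"onen,
Yang, Yuan, and Zhang obtained this for $q\le p'$ and left the other range open,
even for scalar weights in the plane. We deduce it from a stronger mixed
$A_{p,q}$--$A_\infty$ bound, which contains a logarithm when $\alpha=0$. This
logarithm cannot be dropped in general: in every dimension $n\ge2$, the local
versions of Muckenhoupt's weak-type bound and, for $p>2$, of the
Hyt\"onen--P\'erez bound are false. We also obtain a mixed bound for local
fractional integrals. Finally, we show that the rate of exponential decay which
a Calder\'on--Zygmund kernel needs for boundedness on $L^p(W)$, for all $W$ of
local constant at most $A$, is $\frac1r[\frac1p\ln A+\ln\ln A+O(1)]$ as
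$A\to\infty$.
\end{abstract}

\noindent{\small\emph{2020 Mathematics Subject Classification.} 42B25, 42B20, 47A30, 46E30.\\
\emph{Key words and phrases.} Local matrix weight, local fractional maximal
operator, local fractional integral, Christ--Kiselev decomposition, exponential decay.}

\tableofcontents

\section{Introduction}

Weighted norm inequalities describe how the operators of harmonic analysis
respond to a change of measure. Muckenhoupt \cite{Mu} identified $A_p$ as the
class of weights $w$ for which the Hardy--Littlewood maximal operator $M$ acts
boundedly on $L^p(w)$. Muckenhoupt and Wheeden \cite{MW} found the corresponding
class $A_{p,q}$ for the fractional maximal operator $M_\alpha$ and the
fractional integral $I_\alpha$. Here and below,
\begin{equation}\label{range}
\alpha\in[0,n),\qquad 1<p\le q<\infty,\qquad \frac1p-\frac1q=\frac\alpha n,
\end{equation}
with $\alpha>0$ whenever fractional integrals are considered.

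The dependence of these inequalities on the weight is well understood. The norm
of $M$ from $L^p(w)$ to $L^{p,\infty}(w)$ is comparable to $[w]_{A_p}^{1/p}$.
Buckley \cite{Bu} found the sharp strong-type bound $[w]_{A_p}^{1/(p-1)}$, and
Hyt\"onen and P\'erez \cite{HP} refined it to
\begin{equation}\label{HP}
\|M\|_{L^p(w)\to L^p(w)}\lesssim\left([w]_{A_p}[w^{1-p'}]_{A_\infty}\right)^{\frac1p}.
\end{equation}
Lacey et al.\ \cite{LMPT} showed that the sharp powers of $[w]_{A_{p,q}}$ for
$M_\alpha$ and $I_\alpha$ are, respectively, $\frac{p'}q(1-\frac\alpha n)$ and
$(1-\frac\alpha n)\max\{1,\frac{p'}q\}$.

Matrix Muckenhoupt weights originate in the work of Treil and Volberg \cite{TV},
Nazarov and Treil \cite{NT}, and Volberg \cite{V}. The appropriate maximal
operator is due to Christ and Goldberg \cite{CG,G}. Isralowitz and Moen \cite{IM}
proved that it, and its fractional version, obey the scalar bounds; see also
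\cite{IPR,CL} for further sharp estimates. For $I_\alpha$, the exponent of
\cite{IM} was lowered by Cruz-Uribe et al.\ \cite{CLM} and then brought down to
the scalar one by Yang et al.\ \cite{YYZ}. For Calder\'on--Zygmund operators, the
exponent $1+\frac1{p(p-1)}$ of \cite{NPTV,CIM} was shown to be sharp by Domelevo
et al.\ \cite{DPTV} for $p=2$ and by Jiao et al.\ \cite{JQWX} for all $p$.

Local weights, for which only cubes of edge length at most $r$ are tested, go
back to Lemari\'e-Rieusset \cite{Le} and Rychkov \cite{Ry}. Their matrix version
$\Apq(r)$ was introduced by Hyt\"onen, Yang, Yuan, and Zhang \cite{HYYZ}. For the
local fractional maximal operator $M_{W,\alpha,r}$, they proved
\begin{equation}\label{old}
\|M_{W,\alpha,r}\|_{L^p\to L^q}\lesssim
[W]_{\Apq(r)}^{\max\{\frac{p'}q(1-\frac\alpha n),\,\frac2q\}},
\end{equation}
which is sharp when $q\le p'$. They asked whether $\frac2q$ can be deleted when
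$q>p'$ \cite[Remarks 4.4 and 5.2]{HYYZ}, and they settled only the case of scalar
weights on the line with $\alpha=0$. The term $\frac2q$ comes from passing to
cubes larger than $r$. That passage can really square the weight constant
\cite[Example 3.5]{HYYZ}, so a different method is needed.

In this article, we answer their question affirmatively. For all exponents in
\eqref{range}, in all dimensions, and for matrices of every order,
\[
\|M_{W,\alpha,r}\|_{L^p\to L^q}\lesssim[W]_{\Apq(r)}^{\frac{p'}q(1-\frac\alpha n)}.
\]
We derive this from a mixed bound (see Theorem \ref{thm-max}). The main step
shows that cubes of edge length comparable to $r$ contribute only the power
$\frac1q$, up to a logarithm when $\alpha=0$ (see Theorem \ref{thm-one}). Some
logarithm is unavoidable when $n\ge2$ (see Theorem \ref{thm-ex}). The same tools
give a mixed bound for local fractional integrals (see Theorem \ref{thm-int}).
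They also lower the decay rate required of Calder\'on--Zygmund kernels in
\cite{HYYZ} from $\frac1r[\frac3p\ln A+O(1)]$ to
$\frac1r[\frac1p\ln A+\ln\ln A+O(1)]$, where $A$ bounds the weight constant, and
both displayed terms of the new rate are optimal (see Theorem \ref{thm-CZ}).

The idea of the main step is as follows. Between two adjacent cubes of a grid,
the one-scale operator is a multi-parameter Hardy operator, and the local
Muckenhoupt condition is its ``rectangle condition''. For scalar weights in the
plane, this condition is known to be insufficient for boundedness when $p=q$
(Sawyer \cite{Sa}) and sufficient when $p<q$ (Stepanov and Ushakova \cite{SU}).
We bisect each coordinate according to mass, as in the arguments of
Rademacher--Menshov and of Christ and Kiselev \cite{CK}; see \cite{BK} for a
multi-parameter form of the latter. The additional point here is to include the
weight itself in the mass being bisected. A crude polynomial estimate then lets
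us stop after $O(\ln A)$ generations.

Section \ref{s2} collects the properties of local matrix weights that we need.
Section \ref{s3} treats the one-scale operator. In Section \ref{s4}, we estimate
maximal operators, fractional integrals, and Calder\'on--Zygmund operators, in
this order. Section \ref{s5} contains the counterexample.

Finally, we fix some notation. Cubes are axis-parallel and either closed or
half-open, $\ell(Q)$ is the edge length of $Q$, and $Q(x,r):=x+[-r,r]^n$. A
\emph{unit cube} is any cube of edge length $1$. We write
$|x|_\infty:=\max_i|x_i|$, $\fint_Q:=|Q|^{-1}\int_Q$, $w(E):=\int_Ew$, and
$p':=p/(p-1)$. The family of dyadic subcubes of $Q$, including $Q$, is
$\mathcal D(Q)$, and $M_Q$ is the associated maximal operator. By Doob's
inequalities, $M_Q$ has weak $(1,1)$ norm at most $1$ and $L^s(Q)$ norm at most
$s'$ for $s>1$. Unless stated otherwise, constants implicit in $\lesssim$ and
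$\sim$ depend only on $n,p,q$, and the order $m$ of the matrices.

\section{Local Matrix Weights}\label{s2}

This section recalls the weight classes and proves three lemmas about them.
We assume \eqref{range} throughout.

A \emph{matrix weight} is a locally integrable function $W$ on $\R^n$ whose
values are positive definite $m\times m$ matrices. The space $L^p(W)$ is normed
by $\|\,|W^{1/p}\vec f|\,\|_{L^p}$. Let $\widetilde W:=W^{-p'/q}$ and
\[
\Phi(x,y):=\left\|W^{\frac1q}(x)W^{-\frac1q}(y)\right\|
=\left\|W^{-\frac1q}(y)W^{\frac1q}(x)\right\|.
\]
Note that $\Phi(x,y)\le\Phi(x,z)\Phi(z,y)$ for all $x,y,z$.

\begin{definition}
Let $r\in(0,\infty)$. Following \cite{HYYZ}, we write $W\in\Apq(r)$ if
\[
[W]_{\Apq(r)}:=\sup_{\ell(Q)\le r}\fint_Q
\left[\fint_Q\Phi(x,y)^{p'}\,dy\right]^{\frac q{p'}}dx<\infty.
\]
We abbreviate $\mathscr A^{\loc}_{p,p}$ to $\Ap$, use $A$ in place of
$\mathscr A$ when $m=1$, and drop ``loc'' when all cubes are allowed.
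For a scalar weight $w$, let
$[w]_{A_\infty^{\loc}(r)}:=\sup_{\ell(Q)\le r}w(Q)^{-1}\int_QM_Qw$, and let
\[
[W]_{\infty,r}:=\sup_{\vec z\ne0}\left[|W^{\frac1q}\vec z|^q\right]_{A_\infty^{\loc}(r)},
\qquad
[\widetilde W]_{\infty,r}:=\sup_{\vec z\ne0}
\left[|W^{-\frac1q}\vec z|^{p'}\right]_{A_\infty^{\loc}(r)}.
\]
\end{definition}

By \cite[Corollary 2.7]{HYYZ}, $W\in\Apq(r)$ if and only if
$\widetilde W\in\mathscr A^{\loc}_{q',p'}(r)$, and
\begin{equation}\label{dual}
[\widetilde W]_{\mathscr A^{\loc}_{q',p'}(r)}^{1/p'}\sim[W]_{\Apq(r)}^{1/q}.
\end{equation}
The next lemma is the usual scalarization (compare \cite[Lemma 2.8]{HYYZ}).

\begin{lemma}\label{lem-scalar}
Let $W\in\Apq(r)$ and $A:=[W]_{\Apq(r)}$. Then $A\ge1$,
$[W]_{\infty,r}\le4A$, and $[\widetilde W]_{\infty,r}\le4A^{p'/q}$.
\end{lemma}

\begin{proof}
Fix $\vec z\neq0$, and let $w:=|W^{1/q}\vec z|^q$ and $\sigma:=|W^{-1/q}\vec z|^{p'}$.
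Then $\Phi(x,y)$ dominates both $[w(x)/w(y)]^{1/q}$ and
$[\sigma(y)/\sigma(x)]^{1/p'}$. Hence, if $\ell(R)\le r$,
\[
\fint_Rw\le A\left(\fint_Rw^{-\frac{p'}q}\right)^{-\frac q{p'}}
\le A\left(\fint_Rw^{\frac12}\right)^2,\qquad
\fint_R\sigma\le A^{\frac{p'}q}\left(\fint_R\sigma^{-\frac q{p'}}\right)^{-\frac{p'}q}
\le A^{\frac{p'}q}\left(\fint_R\sigma^{\frac12}\right)^2,
\]
by the monotonicity of power means. The first chain gives $A\ge1$ and
$\int_QM_Qw\le A\int_Q[M_Q(w^{1/2})]^2\le4Aw(Q)$ for $\ell(Q)\le r$.
The second one gives the estimate for $\sigma$ in the same way.
\end{proof}

The following reverse H\"older inequality and its proof are due to Hyt\"onen,
P\'erez, and Rela \cite{HPR}. We repeat the argument to show that no cube
larger than $r$ enters.

\begin{lemma}\label{lem-RH}
Let $[w]_{A_\infty^{\loc}(r)}\le K<\infty$ and $\varepsilon:=2^{-n-1}/K$.
Then $\fint_Qw^{1+\varepsilon}\le2(\fint_Qw)^{1+\varepsilon}$ whenever $\ell(Q)\le r$.
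\end{lemma}

\begin{proof}
Assume $\fint_Qw=1$. Let $u:=M_Qw$, $u_N:=\min\{u,N\}$ with $N>1$, and
$J:=\int_Qu_N^{1+\varepsilon}$. For $\lambda\ge1$, the set $\{u>\lambda\}$ is the
union of the maximal $R\in\mathcal D(Q)$ with $\fint_Rw>\lambda$. Each such $R$
satisfies $\fint_Rw\le2^n\lambda$, and $u=M_Rw$ on $R$. Thus
\[
\int_{\{u>\lambda\}}u\le K\int_{\{u>\lambda\}}w\le2^nK\lambda|\{u>\lambda\}|.
\]
We use this in the identity
$\int_Qhu_N^\varepsilon=\int_Qh+\varepsilon\int_1^N\lambda^{\varepsilon-1}
\int_{\{u>\lambda\}}h\,dx\,d\lambda$.
For $h=u$ we get $J\le K|Q|+\varepsilon2^nKJ$, so $J\le2K|Q|$. For $h=w$ we get
$\int_Qwu_N^\varepsilon\le|Q|+\varepsilon2^nJ\le2|Q|$. Let $N\to\infty$ and
recall that $w\le u$ almost everywhere on $Q$.
\end{proof}

Replacing $(W,r)$ by $(W(r\,\cdot),1)$ changes neither the weight constants nor,
by \eqref{range}, the norms of the local operators studied below. We therefore
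take $r=1$ in all the remaining proofs. For measurable sets $E,F$, let
\[
\varphi_F(x):=\|\Phi(x,\cdot)\|_{L^{p'}(F)},\qquad
\mathcal N(E,F):=\|\varphi_F\|_{L^q(E)}.
\]
H\"older's inequality gives, for $f,g\ge0$,
\begin{equation}\label{block}
\int_E\int_F\Phi(x,y)f(y)g(x)\,dy\,dx\le\mathcal N(E,F)\|f\one_F\|_{L^p}\|g\one_E\|_{L^{q'}}.
\end{equation}
Moreover,
\begin{equation}\label{common}
\mathcal N(E,F)\le[W]_{\Apq(1)}^{1/q}\quad\text{if $E\cup F$ lies in a unit cube.}
\end{equation}
Since $\frac1p+\frac1{q'}\ge1$, for any two sequences $\{F_j\}$ and $\{E_j\}$,
each consisting of pairwise disjoint sets,
\begin{equation}\label{sum}
\sum_j\|f\one_{F_j}\|_{L^p}\|g\one_{E_j}\|_{L^{q'}}\le\|f\|_{L^p}\|g\|_{L^{q'}}.
\end{equation}

\begin{lemma}\label{lem-chain}
Let $[W]_{\Apq(1)}\le A$, and let $R_0,\dots,R_N$ be unit cubes with
$|R_{i-1}\cap R_i|\ge\theta>0$ for $1\le i\le N$. Then
$\mathcal N(R_N,R_0)\le A^{1/q}(A^{1/q}/\theta)^N$.
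\end{lemma}

\begin{proof}
Let $R:=R_{i-1}$ and $R':=R_i$. We have $\varphi_R(x)\le\Phi(x,z)\varphi_R(z)$
for all $x,z$. Averaging over $z\in R\cap R'$ and using H\"older's inequality,
$p\le q$, and \eqref{common}, we obtain
\[
\varphi_R(x)\le\theta^{-1}\varphi_{R'}(x)\|\varphi_R\|_{L^p(R)}
\le\theta^{-1}A^{\frac1q}\varphi_{R'}(x).
\]
Hence $\varphi_{R_0}\le(A^{1/q}/\theta)^N\varphi_{R_N}$. Now take the norm in
$L^q(R_N)$ and use \eqref{common} again.
\end{proof}

\section{One-Scale Operators}\label{s3}

In this section, we estimate the positive operator
\[
\mathcal E_{W,\alpha,r}f(x):=r^{\alpha-n}\int_{Q(x,r)}\Phi(x,y)|f(y)|\,dy,
\]
which controls the contribution of all cubes of edge length comparable to $r$.

\begin{theorem}\label{thm-one}
Assume \eqref{range}. Let $W\in\Apq(r)$ and $A:=[W]_{\Apq(r)}$. Then
\[
\|\mathcal E_{W,\alpha,r}\|_{L^p\to L^q}\le C_nA^{\frac1q}
\left[\min\left\{\ln(eA),\frac1\alpha\right\}\right]^n,
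\]
where $\frac10:=\infty$ and $C_n$ depends only on $n$.
\end{theorem}

\begin{proof}
Let $r=1$ and $\kappa:=\min\{\ln(eA),1/\alpha\}$, so that $\kappa\ge1/n$.
By duality, we must show that, for $f,g\ge0$,
\begin{equation}\label{goal}
\Lambda:=\iint_{|x-y|_\infty\le1}\Phi(x,y)f(y)g(x)\,dy\,dx
\le C_nA^{\frac1q}\kappa^n\|f\|_{L^p}\|g\|_{L^{q'}}.
\end{equation}
Tile $\R^n$ by the cubes $P=j+[0,1)^n$, $j\in\mathbb Z^n$. If $y\in P$ and
$|x-y|_\infty\le1$, then $x\in P+k$ for some $k\in\{-1,0,1\}^n$. By \eqref{sum},
it suffices to prove \eqref{goal} when $f$ vanishes off $P$ and $g$ vanishes
off $P+k$. We may also assume that $P=[0,1)^n$ and $\|f\|_{L^p}=\|g\|_{L^{q'}}=1$.
Lemma \ref{lem-chain}, applied to $P$, $P+k/2$, and $P+k$, gives
\begin{equation}\label{crude}
\mathcal N(P+k,P)\le4^nA^{\frac3q}.
\end{equation}

\emph{Step 1: Adapted partitions.} Define a probability measure on $P$ by
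\[
d\mu(z):=\frac13\left[f(z)^p+g(z+k)^{q'}+
\frac{\varphi_P(z+k)^q}{\mathcal N(P+k,P)^q}\right]dz.
\]
Its density is positive. Hence, for each $i\in\{1,\dots,n\}$ and each integer
$l\ge0$, there is a unique partition $\mathcal J^i_l$ of $[0,1)$ into $2^l$
intervals $J=[a,b)$ with $\mu(\{z\in P:z_i\in J\})=2^{-l}$. Every
$J\in\mathcal J^i_l$ is the union of two members of $\mathcal J^i_{l+1}$, which we
call its children. Let $L:=1+\lceil2\log_2A\rceil$.

Write $x=z+k$ with $z\in P$. Call $(z,y)\in P\times P$ \emph{unresolved} if, for
some $i$, the numbers $z_i$ and $y_i$ belong to the same member of
$\mathcal J^i_L$, and \emph{resolved} otherwise. Accordingly,
$\Lambda=\Lambda_{\rm un}+\Lambda_{\rm res}$.

\emph{Step 2: Unresolved pairs.} For $J\in\mathcal J^i_L$, let
$S_{i,J}:=\{z\in P:z_i\in J\}$. The third term in $\mu$ and \eqref{crude} give
\[
\mathcal N(S_{i,J}+k,P)^q\le3\mu(S_{i,J})\,\mathcal N(P+k,P)^q
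\le3\cdot2^{-L}4^{nq}A^3\le3\cdot4^{nq}A.
\]
The unresolved pairs are covered by the sets $S_{i,J}\times S_{i,J}$. Applying
\eqref{block} to each of them and \eqref{sum} for each $i$, we get
\[
\Lambda_{\rm un}\le3\cdot4^nA^{\frac1q}\sum_{i=1}^n\sum_{J\in\mathcal J^i_L}
\|f\one_{S_{i,J}}\|_{L^p}\|g\one_{S_{i,J}+k}\|_{L^{q'}}\le3n4^nA^{\frac1q}.
\]

\emph{Step 3: Resolved pairs.} Let $(z,y)$ be resolved, with
$|z+k-y|_\infty\le1$. For each $i$, there are $l_i\in\{0,\dots,L-1\}$ and
$J_i\in\mathcal J^i_{l_i}$ such that $z_i$ and $y_i$ lie in different children
of $J_i$, say $z_i\in E_i$ and $y_i\in F_i$. We claim that $(E_i+k_i)\cup F_i$
lies in an interval of length $1$. This is clear if $k_i=0$. Otherwise, let $c$
be the common endpoint of $E_i$ and $F_i$.
\begin{itemize}
\item If $k_i=1$, then $z_i\le y_i$. Thus $E_i\subset[0,c)$ and
$F_i\subset[c,1)$, so $(E_i+1)\cup F_i\subset[c,c+1]$.
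\item If $k_i=-1$, then $z_i\ge y_i$. Thus $F_i\subset[0,c)$ and
$E_i\subset[c,1)$, so $(E_i-1)\cup F_i\subset[c-1,c]$.
\end{itemize}
Consequently, $E:=\prod_iE_i$ and $F:=\prod_iF_i$ are subsets of the box
$R:=\prod_iJ_i$, and $\mathcal N(E+k,F)\le A^{1/q}$ by \eqref{common}. A given box
$R$ gives rise to at most $2^n$ pairs $(E,F)$.

For $\vec l\in\{0,\dots,L-1\}^n$, the boxes $\prod_iJ_i$ with
$J_i\in\mathcal J^i_{l_i}$ form a partition $\mathcal R_{\vec l}$ of $P$. Each
$R\in\mathcal R_{\vec l}$ satisfies
$\mu(R)\le2^{-\max_il_i}\le\prod_i2^{-l_i/n}$. The first two terms in $\mu$ give
\[
\|f\one_R\|_{L^p}\|g\one_{R+k}\|_{L^{q'}}\le[3\mu(R)]^{\frac1p+\frac1{q'}}
\le9\mu(R)^{1+\frac\alpha n}\le9\mu(R)\prod_{i=1}^n2^{-\alpha l_i/n^2}.
\]
We apply \eqref{block} and sum, first over $R\in\mathcal R_{\vec l}$ and then over
$\vec l$. This yields
\[
\Lambda_{\rm res}\le9\cdot2^nA^{\frac1q}\left(\sum_{l=0}^{L-1}2^{-\alpha l/n^2}\right)^n.
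\]
The last sum is at most $\min\{L,(1-2^{-\alpha/n^2})^{-1}\}\le C_n\kappa$.
Together with Step 2, this proves \eqref{goal} and hence Theorem \ref{thm-one}.
\end{proof}

\begin{remark}
The power $\frac1q$ cannot be lowered. If $w=A$ on a half-space and $w=1$
elsewhere, then $[w]_{A^{\loc}_{p,q}(r)}\le A$ and
$\|\mathcal E_{w,\alpha,r}\|_{L^p\to L^q}\gtrsim A^{1/q}$.
\end{remark}

\section{Sharp Quantitative Weighted Inequalities}\label{s4}

The three subsections below deal with maximal operators, fractional integrals,
and singular integrals. In the first two, we use the grids
\[
\mathcal D^\tau:=\{2^{-j}([0,1)^n+k+(-1)^j\tau):j\in\mathbb Z,\ k\in\mathbb Z^n\},
\qquad\tau\in\{0,\tfrac13\}^n.
\]
Every cube $Q$ lies in a cube $R$ of one of these grids with
$\ell(R)\le6\ell(Q)$ (see, for instance, \cite{HP}). If $\ell(Q)\le\frac16$, then
$R\in\mathcal D(Q_0)$ for a unit cube $Q_0$ of the same grid.

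\subsection{Local Fractional Maximal Operators}

The \emph{matrix-weighted local fractional maximal operator} is given by
\[
M_{W,\alpha,r}\vec f(x):=\sup_{Q\ni x,\ \ell(Q)\le r}|Q|^{\frac\alpha n}
\fint_Q\left|W^{\frac1q}(x)W^{-\frac1q}(y)\vec f(y)\right|dy.
\]
Our main result is the following improvement of \eqref{old}, that is, of
\cite[Theorem 4.2]{HYYZ}.

\begin{theorem}\label{thm-max}
Assume \eqref{range}. Let $r\in(0,\infty)$, $W\in\Apq(r)$, and
$A:=[W]_{\Apq(r)}$. Then
\begin{equation}\label{mixed}
\|M_{W,\alpha,r}\|_{L^p\to L^q}\lesssim
\begin{cases}
A^{\frac1q}[\widetilde W]_{\infty,r}^{\frac1q}&\text{if }\alpha>0,\\[1mm]
A^{\frac1p}\left\{[\widetilde W]_{\infty,r}^{\frac1p}+[\ln(eA)]^n\right\}&\text{if }\alpha=0.
\end{cases}
\end{equation}
In particular, in both cases,
\begin{equation}\label{sharp}
\|M_{W,\alpha,r}\|_{L^p\to L^q}\lesssim[W]_{\Apq(r)}^{\frac{p'}q(1-\frac\alpha n)},
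\end{equation}
and this exponent is sharp. The implicit constants do not depend on $r$ or $W$.
\end{theorem}

Small cubes are handled by a stopping time argument of a standard type; compare
\cite{HP,IM,IPR}. For a unit cube $Q_0$, $x\in Q_0$, and $f\ge0$, let
\[
\mathcal M_{Q_0}f(x):=\sup_{x\in Q\in\mathcal D(Q_0)}|Q|^{\frac\alpha n}
\fint_Q\Phi(x,y)f(y)\,dy.
\]

\begin{lemma}\label{lem-dyadic}
Let $A:=[W]_{\Apq(1)}<\infty$ and $K:=[\widetilde W]_{\infty,1}$. Then
$\|\mathcal M_{Q_0}f\|_{L^q(Q_0)}\lesssim(AK)^{1/q}\|f\|_{L^p(Q_0)}$.
\end{lemma}

\begin{proof}
By \cite[Proposition 1.2]{G}, each $Q\in\mathcal D(Q_0)$ has a \emph{reducing
operator}, that is, a positive definite matrix $B_Q$ such that
\[
\left(\fint_Q|W^{-\frac1q}\vec z|^{p'}\right)^{\frac1{p'}}\le|B_Q\vec z|
\le\sqrt m\left(\fint_Q|W^{-\frac1q}\vec z|^{p'}\right)^{\frac1{p'}}
\qquad(\vec z\in\mathbb C^m).
\]
It follows that
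$\|W^{1/q}(x)B_Q\|=\|B_QW^{1/q}(x)\|\lesssim[\fint_Q\Phi(x,y)^{p'}dy]^{1/p'}$, so
\begin{equation}\label{WB}
\fint_Q\|W^{\frac1q}B_Q\|^q\lesssim A.
\end{equation}
Let $\psi_Q:=\|W^{-1/q}B_Q^{-1}\|$ and $c_Q:=\fint_Q\psi_Qf$. Let
$\varepsilon:=2^{-n-1}/K$, and define $s\in(1,p)$ by $s'=p'(1+\varepsilon)$. For
an orthonormal basis $\{e_i\}$ of $\mathbb C^m$, we have
$\psi_Q\le\sum_i|W^{-1/q}B_Q^{-1}e_i|$ and $\fint_Q|W^{-1/q}B_Q^{-1}e_i|^{p'}\le1$.
Lemma \ref{lem-RH} therefore gives $(\fint_Q\psi_Q^{s'})^{1/s'}\le2m$, whence
\begin{equation}\label{cQ}
c_Q\le2m\left(\fint_Qf^s\right)^{\frac1s}\le2m|Q|^{-\frac1p}\|f\|_{L^p(Q_0)}.
\end{equation}

Construct a family $\mathcal S$ by starting from $Q_0$ and adding, for each
$S\in\mathcal S$, the maximal $Q\in\mathcal D(S)$ with $\fint_Q\psi_Sf>2c_S$.
These cubes cover at most half of $S$. The uncovered parts $E_S$ are pairwise
disjoint, and $|E_S|\ge|S|/2$. By \eqref{cQ} and Doob's inequality,
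\begin{equation}\label{carl}
\sum_{S\in\mathcal S}|S|c_S^p\lesssim\int_{Q_0}[M_{Q_0}(f^s)]^{\frac ps}
\le\left[\left(\frac ps\right)'\right]^{\frac ps}\|f\|_{L^p(Q_0)}^p
\lesssim K\|f\|_{L^p(Q_0)}^p.
\end{equation}
In the last step we used $\frac ps=\frac{1+p\varepsilon}{1+\varepsilon}$,
$(\frac ps)'=\frac{1+p\varepsilon}{(p-1)\varepsilon}$, and
$\varepsilon^{-p\varepsilon}\lesssim1$.

Given $Q\in\mathcal D(Q_0)$, let $S$ be the smallest member of $\mathcal S$
containing it. Then $\fint_Q\psi_Sf\le2c_S$. Since
$\Phi(x,y)\le\|W^{1/q}(x)B_S\|\psi_S(y)$, we obtain
\[
\mathcal M_{Q_0}f(x)\le2\sup_{S\in\mathcal S}|S|^{\frac\alpha n}c_S
\|W^{\frac1q}(x)B_S\|\one_S(x).
\]
Using \eqref{WB} and $1+\frac{q\alpha}n=\frac qp$, and then \eqref{cQ} and
\eqref{carl}, we conclude that
\[
\|\mathcal M_{Q_0}f\|_{L^q(Q_0)}^q\lesssim A\sum_{S\in\mathcal S}(|S|c_S^p)^{\frac qp}
\lesssim A\|f\|_{L^p(Q_0)}^{q-p}\sum_{S\in\mathcal S}|S|c_S^p
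\lesssim AK\|f\|_{L^p(Q_0)}^q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-max}]
Let $r=1$ and $f:=|\vec f|$. Separating the cubes with $\ell(Q)\le\frac16$ from
those with $\frac16<\ell(Q)\le1$, we find that
\[
M_{W,\alpha,1}\vec f\le6^n\sum_{\tau\in\{0,\frac13\}^n}\
\sum_{Q_0\in\mathcal D^\tau,\ \ell(Q_0)=1}\one_{Q_0}\mathcal M_{Q_0}f
+6^n\mathcal E_{W,\alpha,1}f.
\]
For each $\tau$, the cubes $Q_0$ are disjoint. By Lemma \ref{lem-dyadic} and
$p\le q$, the first term has $L^q$ norm
$\lesssim(A[\widetilde W]_{\infty,1})^{1/q}\|f\|_{L^p}$. Theorem \ref{thm-one}
controls the second term. Since $[\widetilde W]_{\infty,1}\ge1$, this proves
\eqref{mixed}.

By Lemma \ref{lem-scalar}, both $[\widetilde W]_{\infty,1}^{1/q}$ and
$[\ln(eA)]^n$ are $\lesssim A^{p'/q^2}$. As
$\frac1q+\frac{p'}{q^2}=\frac{p'}q(1-\frac\alpha n)$, we get \eqref{sharp}.
By \cite[Proposition 4.3]{HYYZ}, no smaller exponent is possible even for scalar
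weights, and hence for the weights $wI_m$. Theorem \ref{thm-max} is proved.
\end{proof}

\subsection{Local Fractional Integral Operators}

For $\alpha\in(0,n)$, let
$I_{\alpha,r}\vec f(x):=\int_{Q(x,r)}|x-y|^{\alpha-n}\vec f(y)\,dy$. In
\cite[Theorem 4.7]{HYYZ}, this operator is estimated with the exponent
$\frac{p'}q(1-\frac\alpha n)+\frac1{q'}$.

\begin{theorem}\label{thm-int}
Assume \eqref{range} with $\alpha>0$. Let $W\in\Apq(r)$ and $A:=[W]_{\Apq(r)}$. Then
\[
\|I_{\alpha,r}\|_{L^p(W^{p/q})\to L^q(W)}\lesssim
A^{\frac1q}\left([\widetilde W]_{\infty,r}^{\frac1q}+[W]_{\infty,r}^{\frac1{p'}}\right)
\lesssim A^{(1-\frac\alpha n)\max\{1,\frac{p'}q\}}.
\]
\end{theorem}

The last exponent is sharp already for scalar weights \cite[Remark 4.10]{HYYZ}.
The pure power bound can also be obtained by localizing
\cite[Theorem 1.1]{YYZ} with the method of \cite{HYYZ}, so the point of Theorem
\ref{thm-int} is the mixed bound at the scale $r$. The splitting into chains
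below is the chain-packing principle of \cite{YYZ}, whose authors credit an idea
of Lerner. We estimate each chain by two maximal operators, in the spirit of the
scalar theorem of Cruz-Uribe and Moen \cite{CM}.

\begin{proof}
The second inequality follows from Lemma \ref{lem-scalar}. For the first, let
$r=1$ and denote the middle expression by $N$. It suffices to show that, for
$f,g\ge0$,
\[
\iint_{|x-y|_\infty\le1}\frac{\Phi(x,y)f(y)g(x)}{|x-y|^{n-\alpha}}\,dy\,dx
\lesssim N\|f\|_{L^p}\|g\|_{L^{q'}}.
\]
Theorem \ref{thm-one} handles the region $|x-y|_\infty>\frac16$. If
$0<|x-y|_\infty\le\frac16$, then $x$ and $y$ lie in a cube $Q$ of one of the grids
with $\ell(Q)\le1$ and $|x-y|^{\alpha-n}\lesssim|Q|^{\alpha/n-1}$. By \eqref{sum},
it remains to prove that
\begin{equation}\label{dyint}
\sum_{Q\in\mathcal D(Q_0)}\Lambda_Q\lesssim N,\qquad
\Lambda_Q:=|Q|^{\frac\alpha n-1}\int_Q\int_Q\Phi(x,y)f(y)g(x)\,dy\,dx,
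\end{equation}
for a unit cube $Q_0$ and $\|f\|_{L^p(Q_0)}=\|g\|_{L^{q'}(Q_0)}=1$.

Let $\mathcal M^*_{Q_0}$ be defined like $\mathcal M_{Q_0}$, but with the
transposed kernel. It is the operator $\mathcal M_{Q_0}$ of the weight
$\widetilde W$ and the exponents $(q',p')$. By Lemma \ref{lem-dyadic} and
\eqref{dual},
\[
\|\mathcal M_{Q_0}\|_{L^p\to L^q}+\|\mathcal M^*_{Q_0}\|_{L^{q'}\to L^{p'}}\lesssim N.
\]
Let $d\nu:=(f^p+g^{q'})\,dx$. Cubes with $\nu(Q)=0$ have $\Lambda_Q=0$ and are
discarded. For any remaining cube $S$, let
$\mathcal C(S):=\{Q\in\mathcal D(S):\nu(Q)>\nu(S)/2\}$. Any two members of
$\mathcal C(S)$ intersect, and $\nu$ is absolutely continuous, so $\mathcal C(S)$
is a finite chain. For $x\in S$, let $Q_x$ be its smallest member containing $x$.
The smallest member containing both $x$ and $y$ is $Q_x$ or $Q_y$. Summing a
geometric series, we get
\[
\sum_{Q\in\mathcal C(S)}|Q|^{\frac\alpha n-1}\one_Q(x)\one_Q(y)\lesssim
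|Q_x|^{\frac\alpha n-1}\one_{Q_x}(y)+|Q_y|^{\frac\alpha n-1}\one_{Q_y}(x)
\qquad(x,y\in S).
\]
Therefore
\[
\sum_{Q\in\mathcal C(S)}\Lambda_Q\lesssim\int_Sg\,\mathcal M_{Q_0}(f\one_S)
+\int_Sf\,\mathcal M^*_{Q_0}(g\one_S)\lesssim N\nu(S)^{1+\frac\alpha n}.
\]
Let $\mathcal S_0:=\{Q_0\}$, and let $\mathcal S_{j+1}$ consist of the maximal
cubes of the families $\mathcal D(S)\setminus\mathcal C(S)$, $S\in\mathcal S_j$.
The resulting chains contain all the remaining cubes. The members $S$ of
$\mathcal S_j$ are disjoint and satisfy $\nu(S)\le2^{1-j}$. Hence
\[
\sum_{j\ge0}\sum_{S\in\mathcal S_j}\nu(S)^{1+\frac\alpha n}
\le2\sum_{j\ge0}2^{(1-j)\frac\alpha n}\lesssim1.
\]
This gives \eqref{dyint} and Theorem \ref{thm-int}.
\end{proof}

\subsection{Calder\'on--Zygmund Operators with Optimal Exponential Decay}

Here $p=q$. Let $\delta\in(0,1]$ and $t\ge0$. As in \cite{HYYZ} (see also
\cite{DLT}), a \emph{$(\delta,t)$-Calder\'on--Zygmund operator} is a linear
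operator $T$ for which there is a constant $C_T$ with the following properties.
One has $\|T\|_{L^2\to L^2}\le C_T$, and $Tf$ is given off the support of $f$ by a
kernel $K$ such that
\[
|K(x,y)|\le\frac{C_Te^{-t|x-y|}}{|x-y|^n},\qquad
|K(x,y)-K(x+h,y)|+|K(x,y)-K(x,y+h)|\le\frac{C_T|h|^\delta}{|x-y|^{n+\delta}}
\]
whenever $|x-y|>2|h|$. In this subsection, implicit constants may also depend on
$\delta$ and $C_T$. We use two known results.
\begin{itemize}
\item[(a)] If $V\in\mathscr A_p$, then
$\|T\|_{L^p(V)\to L^p(V)}\lesssim[V]_{\mathscr A_p}^{1+\frac1{p(p-1)}}$
\cite[Corollary 1.16]{CIM}.
\item[(b)] If $W\in\Ap(r)$ and $\ell(Q)=r$, then $W$ agrees on $Q$ with some
$V\in\mathscr A_p$ satisfying $[V]_{\mathscr A_p}\le3^{np}[W]_{\Ap(r)}$
\cite[Theorem 3.1]{HYYZ}.
\end{itemize}
In \cite[Theorem 4.19]{HYYZ}, the local analogue of (a) is proved under the
condition $rt>\frac3p\ln(2^{np}[W]_{\Ap(r)})$. The next theorem relaxes this
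condition for large weight constants, and finds the correct threshold up to an
additive constant.

\begin{theorem}\label{thm-CZ}
Let $p\in(1,\infty)$, $r\in(0,\infty)$, $\delta\in(0,1]$, $A\ge1$, and
$\tau_p(A):=\frac1p\ln A+\ln\ln(e^2A)$.
\begin{itemize}
\item[\rm(i)] If $rt\ge\tau_p(A)+4n$, then every $(\delta,t)$-Calder\'on--Zygmund
operator $T$ and every $W$ with $[W]_{\Ap(r)}\le A$ satisfy
$\|T\|_{L^p(W)\to L^p(W)}\lesssim A^{1+\frac1{p(p-1)}}$.
\item[\rm(ii)] If $A\ge e^p$ and $0\le rt<\tau_p(A)-\ln(3p)$, then some
$(\delta,t)$-Calder\'on--Zygmund operator is unbounded on $L^p(W)$ for some $W$
with $[W]_{\Ap(r)}\le A$.
\end{itemize}
\end{theorem}

\begin{proof}
The kernel $r^nK(rx,ry)$ defines a $(\delta,rt)$-operator with the same $C_T$, so
we may take $r=1$.

(i) Let $\eta:=1/\ln(e^2A)\in(0,\frac12]$ and
$\lambda:=\ln(4^{n-1}A^{1/p}/\eta)=\tau_p(A)+(n-1)\ln4$. Since
$\eta\tau_p(A)\le1+\eta\ln\frac1\eta\le\frac32$, we have
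\[
\frac\lambda{1-\eta}\le\lambda+2\eta\lambda\le\tau_p(A)+3+2(n-1)\ln4\le\tau_p(A)+3n=:t_0.
\]
If $|u|\le1-\eta$, then at most one coordinate of $u$ exceeds $\frac34$ in
modulus. Hence $|R\cap(R+u)|\ge4^{1-n}\eta$ for every unit cube $R$. Dividing
$v\in\R^n$ into $\lceil|v|/(1-\eta)\rceil$ equal steps and applying Lemma
\ref{lem-chain}, we obtain
\begin{equation}\label{far}
\mathcal N(R+v,R)\le A^{\frac1p}e^\lambda e^{t_0|v|}\lesssim A^{\frac2p}\eta^{-1}e^{t_0|v|}.
\end{equation}
Let $\beta:=1/(t_0+1)$ and $P_j:=\beta(j+[0,1)^n)$ for $j\in\mathbb Z^n$. Note
that $t\ge t_0+1$, $\beta^{-1}\lesssim\eta^{-1}$, and $P_j\subset\beta j+[0,1)^n$.
On $P_i\times P_j$ we have $e^{-t|x-y|}\le e^{\sqrt n}e^{-(t_0+1)\beta|i-j|}$. By
\eqref{block}, \eqref{far}, and Young's inequality on $\mathbb Z^n$, for $f,g\ge0$,
\begin{align}
\iint e^{-t|x-y|}\Phi(x,y)f(y)g(x)\,dy\,dx
&\lesssim A^{\frac2p}\eta^{-1}\sum_{i,j}e^{-\beta|i-j|}
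\|f\one_{P_j}\|_{L^p}\|g\one_{P_i}\|_{L^{p'}}\label{tail}\\
&\lesssim A^{\frac2p}\eta^{-n-1}\|f\|_{L^p}\|g\|_{L^{p'}}
\lesssim A^{\frac3p}\|f\|_{L^p}\|g\|_{L^{p'}}.\nonumber
\end{align}

The rest follows \cite{HYYZ}. By density, let $\vec f$ be bounded with compact
support. Tile $\R^n$ by cubes $Q$ of edge length $\frac13$, and let $3Q$ be the
concentric unit cubes. For almost every $x\in Q$,
\[
|W^{\frac1p}(x)T\vec f(x)|\lesssim|W^{\frac1p}(x)T(\vec f\one_{3Q})(x)|
+\int_{\R^n}e^{-t|x-y|}\Phi(x,y)|W^{\frac1p}(y)\vec f(y)|\,dy.
\]
By (b) applied to $3Q$, and then (a), the first term has $L^p(Q)$ norm
$\lesssim A^{1+\frac1{p(p-1)}}\|\vec f\one_{3Q}\|_{L^p(W)}$. The cubes $3Q$ have
bounded overlap, so these estimates can be summed in $\ell^p$. The second term is
controlled by \eqref{tail}. Since
$1+\frac1{p(p-1)}=\frac1p[1+(p-1)+\frac1{p-1}]\ge\frac3p$, (i) follows.

(ii) Let $c:=\frac1p\ln A+\ln\ln A-\ln p$. As $\ln A\ge p$, we have
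$c\ge\frac1p\ln A$ and $t<\tau_p(A)-\ln(3p)\le c$. Let $w(x):=e^{pcx_1}$ and
$W:=wI_m$. The function $(\sinh u)/u$ increases on $(0,\infty)$, so
\[
[W]_{\Ap(1)}=\frac{\sinh(pc/2)}{pc/2}\left[\frac{\sinh(p'c/2)}{p'c/2}\right]^{p-1}
\le\left(\frac{e^c}c\right)^p=A\left(\frac{\ln A}{pc}\right)^p\le A.
\]
Choose $s\in(t,c)$, and let $T$ be convolution with $e^{-s\sqrt{1+|x|^2}}$. This is
a $(\delta,t)$-Calder\'on--Zygmund operator. If $f:=\one_{[0,1]^n}$, then
$Tf(x)\ge c_se^{-s|x|}$ with $c_s>0$. Integration over
$(0,\infty)\times[0,1]^{n-1}$ shows that $Tf\notin L^p(w)$, although
$f\in L^p(w)$. Theorem \ref{thm-CZ} is proved.
\end{proof}

\begin{remark}
For $n=1$ and $m=2$, the exponent in (i) cannot be lowered in an estimate that,
like (i), depends on $T$ only through $\delta$ and $C_T$. Indeed, the kernels
$e^{-t|x-y|}/[\pi(x-y)]$ have multipliers $-\frac{2i}\pi\arctan(\xi/t)$. They define
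$(1,t)$-operators with uniformly bounded $C_T$, which converge strongly on $L^2$
to the Hilbert transform $H$ as $t\to0$. Given $W\in\mathscr A_p$ and $t>0$, the
hypothesis of (i) holds with $A=[W]_{\mathscr A_p}$ for large $r$. By Fatou's
lemma, a smaller exponent would pass to $H$. But \cite[Theorem 1.1]{JQWX} gives
$2\times2$ weights with $[W]_{\mathscr A_p}\lesssim A$ and
$\|H\|_{L^p(W)\to L^p(W)}\gtrsim A^{1+\frac1{p(p-1)}}$ for all large $A$.
\end{remark}

\section{Higher-Dimensional Scalar Case: Necessity of a Logarithm}\label{s5}

In this section, $m=1$, $\alpha=0$, and
$M_rf(x):=\sup_{Q\ni x,\,\ell(Q)\le r}\fint_Q|f|$. Thus
$\|M_{w,0,r}\|_{L^p\to L^p}=\|M_r\|_{L^p(w)\to L^p(w)}$. On the line,
$\|M_r\|_{L^p(w)\to L^{p,\infty}(w)}^p\le2[w]_{A_p^{\loc}(r)}$
\cite[Theorem 5.3]{HYYZ}, and the proof of Buckley's bound in that paper rests
on this estimate. We show that it fails, with any constant, in every higher
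dimension.

\begin{theorem}\label{thm-ex}
Let $n\ge2$, $d:=\lfloor n/2\rfloor$, $p\in(1,\infty)$, and $r\in(0,\infty)$. For
every sufficiently large $A$, there is a weight $w$ such that
$[w]_{A_p^{\loc}(r)}\le A$, $[w^{1-p'}]_{A_\infty^{\loc}(r)}\lesssim\ln A$, and
\[
\min\left\{\|M_r\|_{L^p(w)\to L^{p,\infty}(w)},\ \|\mathcal E_{w,0,r}\|_{L^p\to L^p}\right\}
\gtrsim A^{\frac1p}(\ln A)^{\frac d{p'}}.
\]
In particular, the local analogue of \eqref{HP} at the scale $r$ fails if
$d(p-1)>1$, and hence for all $p>2$.
\end{theorem}

\begin{proof}
Let $r=1$ and $\varepsilon\in(0,\frac12]$.

\emph{Step 1: A planar configuration.} For $x\in\R^2$, write $s(x):=x_1+x_2$, and let
\[
X:=\{x:0\le x_1\le1,\ 2-\varepsilon\le s(x)\le2\},\qquad
Y:=\{y:|y_1|\le1,\ \varepsilon\le s(y)\le1\}.
\]
Put $u:=\varepsilon^{-1}\one_X$ and $v:=s^{-1-p'}\one_Y$. We integrate in the
coordinates $(x_1,s)$, whose Jacobian is $1$. For $x\in X$ and $y\in Y$, we have
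$s(x)-s(y)\ge\frac12$, so $|x-y|_\infty\ge\frac14$. We claim that
\begin{equation}\label{rect}
u(Q)v(Q)^{p-1}\lesssim1\quad\text{for all squares $Q$ with }\ell(Q)\le1.
\end{equation}
We may take $Q=b+[0,1]^2$. Let $\beta:=s(b)$ and $\gamma:=\max\{\beta,\varepsilon\}$.
On $Q\cap\{s=h\}$, the first coordinate ranges over an interval of length at most
$\min\{(h-\beta)_+,(\beta+2-h)_+\}$. Thus $u(Q)\le(\beta+\varepsilon)_+\le2\gamma$.
If $u(Q)>0$, then $\beta>-\varepsilon$, and so
\[
v(Q)\le\int_\gamma^\infty h^{-1-p'}(h-\beta)\,dh\le2\int_\gamma^\infty h^{-p'}\,dh
=2(p-1)\gamma^{1-p'}.
\]
This proves \eqref{rect}.

Next, let $x\in X$, $h\in[\varepsilon,1]$, and $y=(y_1,h-y_1)$ with
$x_1-y_1\in[1-h,1]$. Then $y\in Y$ and $x_2-y_2\in[1-\varepsilon-h,1]$, so
$y\in Q(x,1)$. Consequently,
\begin{equation}\label{low}
\int_{Y\cap Q(x,1)}s(y)^{-2}\,dy\ge\int_\varepsilon^1\frac{dh}h=\ln\frac1\varepsilon
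\qquad(x\in X).
\end{equation}

\emph{Step 2: The weight.} In $\R^n$, let $\mathbf X:=X^d\times[0,1]^{n-2d}$,
$\mathbf Y:=Y^d\times[0,1]^{n-2d}$, and $\rho(y):=\prod_{i=1}^d(y_{2i-1}+y_{2i})$. Set
\[
U:=\varepsilon^{-d}\one_{\mathbf X},\qquad V:=\rho^{-1-p'}\one_{\mathbf Y},\qquad
a:=\varepsilon^{-d(2p-1)}.
\]
Since $(1+p')(p-1)=2p-1$, we have $1\le U\le a$ on $\mathbf X$ and
$1\le V^{p-1}\le a$ on $\mathbf Y$. Define
\[
w:=aU\ \text{ on }\mathbf X,\qquad w:=a^{-1}V^{1-p}\ \text{ on }\mathbf Y,\qquad
w:=1\ \text{ elsewhere},
\]
and let $\sigma:=w^{1-p'}$. Consider a cube $Q$ with $\ell(Q)\le1$. If $Q$ misses
$\mathbf X$ or $\mathbf Y$, then $\sup_Qw\le a^2\inf_Qw$, and hence
$\fint_Qw\,(\fint_Q\sigma)^{p-1}\le a^2$. Otherwise, $\ell(Q)\ge\frac14$. Using
$w\le1+aU$, $\sigma\le1+a^{p'-1}V$, and \eqref{rect} in each of the $d$ planes,
we get
\[
\fint_Qw\left(\fint_Q\sigma\right)^{p-1}\lesssim
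\left(1+a\fint_QU\right)\left[1+a\left(\fint_QV\right)^{p-1}\right]
\lesssim a^2+a^2U(Q)V(Q)^{p-1}\lesssim a^2.
\]
Thus $[w]_{A_p^{\loc}(1)}\le C_0a^2$ with $C_0$ depending only on $n$ and $p$.
For large $A$, choose $\varepsilon$ so that $C_0a^2=A$. Then
$\ln\frac1\varepsilon\sim\ln A$. Since $a^{-2}\le w\le a^2$, the weak $(1,1)$
inequality gives
\[
\int_QM_Q\sigma\le\sigma(Q)+\int_{\inf\sigma}^{\sup\sigma}\frac{\sigma(Q)}\lambda\,d\lambda
\lesssim\sigma(Q)\ln A,
\]
so $[\sigma]_{A_\infty^{\loc}(1)}\lesssim\ln A$.

\emph{Step 3: The test function.} Let $f:=\rho^{-2}\one_{\mathbf Y}$. Then
\[
\|f\|_{L^p(w)}^p=a^{-1}\int_{\mathbf Y}\rho^{-1}=a^{-1}\left(2\ln\frac1\varepsilon\right)^d,
\qquad w(\mathbf X)=a.
\]
The cube $Q(x,1)$ is a union of $2^n$ unit cubes containing $x$. By \eqref{low},
\[
2^nM_1f(x)\ge\int_{Q(x,1)}f\ge\left(\ln\frac1\varepsilon\right)^d\qquad(x\in\mathbf X).
\]
Testing $M_1$ on $f$ and $\mathcal E_{w,0,1}$ on $w^{1/p}f$, we see that both norms are
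\[
\gtrsim\frac{a^{1/p}(\ln\frac1\varepsilon)^d}{a^{-1/p}(\ln\frac1\varepsilon)^{d/p}}
\sim A^{\frac1p}(\ln A)^{\frac d{p'}}.
\]
Finally, the local analogue of \eqref{HP} would give the upper bound
$A^{1/p}(\ln A)^{1/p}$, which is impossible when $d/p'>1/p$, that is, when
$d(p-1)>1$. Theorem \ref{thm-ex} is proved.
\end{proof}

\begin{remark}
For $\alpha=0$ and $n\ge2$, Theorems \ref{thm-one} and \ref{thm-ex} place the
optimal power of the logarithm in the one-scale estimate between
$\lfloor n/2\rfloor/p'$ and $n$. We have not determined its exact value, nor
whether a logarithm is needed when $n=1$ and $m\ge2$. Neither question affects
the sharp bound \eqref{sharp}.
\end{remark}

\end{document}
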